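# On Unbounded Oscillations in May's Host–Parasitoid Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladas, Tzanetopoulos and Tovbis have shown that the positive equilibrium of May's host–parasitoid model is stable in the conservative case, and it has been conjectured since the 1990s that all positive solutions are then bounded. This paper disproves the conjecture for every growth rate $\alpha>1$. Any sequence of sufficiently large integers in which neighbours differ by at most one is found to occur as the sequence of times between the successive outbreaks of a solution. The largest possible growth is also determined: both populations are always $O(\alpha^{\sqrt{n/2}})$ in generation $n$, and this order is attained. It follows as well that there are periodic solutions of all large periods and that there is no analytic invariant. An appendix extends the construction to a class of recurrences specified only by their behaviour at zero and infinity.

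## 1 Introduction

A standard description of an insect host and its parasitoid is May's model [10], in which the attacks on the hosts follow a negative binomial law with clumping parameter $k$. The positive equilibrium attracts for $k<1$ and repels for $k>1$. At the threshold $k=1$, after rescaling, the host and parasitoid densities satisfy

$$
H_{n+1}=\frac{\alpha H_n}{1+P_n},\qquad P_{n+1}=\frac{H_nP_n}{1+P_n}, \tag{1.1}
$$

where $\alpha>1$ is the growth rate of the host. Eliminating the host gives

$$
P_{n+1}=\frac{\alpha P_n^2}{(1+P_n)P_{n-1}}. \tag{1.2}
$$

This recurrence preserves area in logarithmic coordinates. Computed orbits appear to fill closed curves, as do the orbits of the Lotka–Volterra equations.

The boundedness of the positive solutions of (1.2) belongs to the problems on rational difference equations put forward by Ladas and his collaborators [6], [7], with the conjectured answer that every solution is bounded. The closest earlier result is that of Ladas, Tzanetopoulos and Tovbis [8], who used KAM theory to prove that the equilibrium is stable. Solutions which start near it are therefore bounded. Global results in other ranges of the parameters are given in [4], [5]. To our knowledge, the conjecture has not previously been decided for any $\alpha>1$.

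We show here that it is false for all $\alpha>1$. A large solution consists of short outbreaks of the parasitoid separated by long periods of near extinction. The density of the parasitoid at the start of an outbreak decides whether the next cycle is shorter or longer than the last. We prove that changes of $-1$, $0$ or $+1$ generations can be prescribed freely from one cycle to the next. Always choosing $+1$ produces a solution with

$$
\limsup_{n\to\infty}\ \alpha^{-\sqrt{n/2}}\,P_n>0,
$$

and we also prove that this upper limit is finite for every solution.

Several of the techniques are familiar. We replace $\log(1+e^z)$ by $\max(z,0)$ when $|z|$ is large, so that the recursion becomes linear up to exponentially small errors. This is the ultradiscrete limit of [14], and it is used in the same way for shear coordinates by Chekhov and Penner [2]. We retain the exact function at the two moments of each cycle when $z$ may be small. The resulting equations are solved by contraction, as in the anti-integrable limit of Aubry and Abramovici [1] and MacKay and Meiss [9]. Coding orbits by return times, and deducing that there are no analytic integrals, follows the treatment of the Sitnikov problem by Alekseev and Moser; see [11]. The growth is analogous to the Fermi acceleration of a bouncing ball [12], [13], [3], although (1.1) has no external forcing. The proofs below do not depend on any of these works.

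The plan is the following. Section 2 sets up coordinates and elementary facts on oscillation. Section 3 calculates a single large cycle, and Section 4 states and proves the main theorem. Section 5 lists some questions which remain. Appendix A treats analytic invariants, and Appendix B treats more general recurrences.

## 2 Elementary theory of the model

### 2.1 Logarithmic coordinates

Fix $\alpha>1$ and set

$$
g=\log\alpha,\qquad y_n=\log P_n,\qquad \phi(z)=\log(1+e^z).
$$

We shall use the properties

$$
\phi(z)-\phi(-z)=z,\qquad 0<\phi(z),\,\phi'(z)\le e^z,\qquad 0<\phi(z)-\max(z,0)\le\log2 . \tag{2.1}
$$

By the first of these, (1.2) takes the two equivalent forms

$$
y_{n+1}-2y_n+y_{n-1}=g-\phi(y_n), \tag{2.2}
$$

$$
y_{n+1}-y_n+y_{n-1}=g-\phi(-y_n). \tag{2.3}
$$

The host is recovered from

$$
\log H_n=g+y_n-y_{n-1}. \tag{2.4}
$$

Positive solutions of (1.1) thus correspond bijectively to real solutions of (2.2), and each extends uniquely to all $n\in\mathbb Z$. The equilibrium is $c=\log(\alpha-1)$, the root of $\phi(c)=g$. We also record that

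$$
y_n+y_{n+1}=\bigl(2y_n-\phi(y_n)\bigr)+(y_n-y_{n-1})+g, \tag{2.5}
$$

where $2z-\phi(z)$ is an increasing function of $z$.

Unless stated otherwise, the constants in $O(\cdot)$ depend only on $\alpha$.

### 2.2 Outbreaks and upcrossings

**Definition 2.1.** A solution has an *outbreak* at time $n$ if $P_{n-1}P_n<1\le P_nP_{n+1}$, that is, if

$$
y_{n-1}+y_n<0\le y_n+y_{n+1}.
$$

The *speed* of the outbreak is $v=y_n-y_{n-1}$, and its *offset* is $t=y_n-g$. A *cycle* is the interval of time between two consecutive outbreaks, including both ends. Its *length* is the difference of the two outbreak times.

The speed and offset of one outbreak determine the solution. The definition and (2.5) give

$$
-\frac{v+g}{2}<y_n<\frac v2 . \tag{2.6}
$$

We also say that $n$ is an *upcrossing* if $y_{n-1}\le c<y_n$, and we call $y_n-y_{n-1}$ its *step*. The next two lemmas are required only for the upper bound on growth.

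**Lemma 2.2.** *For each $R$ there is a $B$ with the following property. If $|y_{n-1}|,|y_n|\le R$, then $|y_m|\le B$ from $m=n$ up to and including the first upcrossing after $n$, or for all $m\ge n$ if there is no such upcrossing.*

*Proof.* We may assume $R\ge|c|+1$. Suppose first that $y_n>c$. As long as the solution stays above $c$, its increments decrease by (2.2), so they are at most $2R$. They decrease by at least $\delta=\phi(c+1)-g>0$ at each term exceeding $R$. Hence the solution is at most $R+2R(1+2R/\delta)$ throughout this stretch.

In the same way, a stretch on which $y_m\le c$ is bounded below in terms of its initial data, now with $\delta=g-\phi(c-1)$. The first term after either kind of stretch is bounded in terms of its two predecessors by (2.2). Before the next upcrossing there is at most one stretch of each kind. *q.e.d.*

**Lemma 2.3.** *If $n$ is an upcrossing with step $w>2|c|+g$, then there is an outbreak at $n-1$ or $n$ with speed at least $w-g$.*

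*Proof.* By (2.5), $y_n+y_{n+1}\ge2c+w>0$. If $y_{n-1}+y_n<0$, then $n$ is therefore an outbreak of speed $w$.

Otherwise, (2.2) gives $y_{n-1}-y_{n-2}\ge w-g$. Thus $y_{n-2}+y_{n-1}\le2c-w+g<0$, and $n-1$ is an outbreak of speed at least $w-g$. *q.e.d.*

## 3 The asymptotic regime

Equation (2.3) is nearly linear when $y_n$ is large and positive, and (2.2) is nearly linear when $y_n$ is large and negative. We treat these two parts of a cycle in turn.

### 3.1 The peak

Let $y_0=g+t$ and $y_0-y_{-1}=v$, and write $\varepsilon_j=\phi(-y_j)$. Four applications of (2.3), together with (2.1), give the exact formulas

$$
\begin{aligned}
y_1&=v+g-\phi(-y_0),\\
y_2&=v+2g-\phi(y_0)-\varepsilon_1,\\
y_3&=g-t-\varepsilon_1-\varepsilon_2,\\
w:=y_3-y_4&=v+g-\phi(t+g)+\phi(t-g+\varepsilon_1+\varepsilon_2)-\varepsilon_1 .
\end{aligned} \tag{3.1}
$$

If $\varepsilon_1$ and $\varepsilon_2$ are neglected, the solution leaves the peak with speed $v+K(t)$, where

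$$
K(t)=g-\phi(t+g)+\phi(t-g)=\log\frac{\alpha+e^t}{1+\alpha e^t}. \tag{3.2}
$$

Since $\alpha>1$, the function $K$ is odd, has negative derivative, and maps $\mathbb R$ onto $(-g,g)$.

### 3.2 The trough

Summing (2.2) once and then twice gives, for $i\ge1$,

$$
y_{3+i}-y_{2+i}=-w+g(i-1)-\sum_{l=1}^{i-1}\phi(y_{3+l}), \tag{3.3}
$$

$$
y_{3+i}=Q(i)-\sum_{l=1}^{i-1}(i-l)\,\phi(y_{3+l}),\qquad Q(i)=y_3-iw+\frac g2\,i(i-1). \tag{3.4}
$$

While it is very negative, the solution therefore follows the parabola $Q$.

### 3.3 One cycle

**Lemma 3.1.** *There is a $v_0$ with the following property. Suppose that $0$ is an outbreak with speed $v\ge v_0$ and offset $t$. Then there is a next outbreak. Write its time as $M+3$, its speed as $v'$ and its offset as $t'$.*

**1.** *We have $M=2v/g+O(1)$ and $v'=v+O(1)$.*

**2.** *With errors $O(e^{-v/4})$,*

$$
v+K(t)=\frac g2(M-1)-\frac{t+t'}M,\qquad v'=\frac g2(M-1)+\frac{t+t'}M. \tag{3.5}
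$$

**3.** *Over $0\le n\le M+3$,*

$$
\max y_n=v+O(1),\qquad \max|y_n-y_{n-1}|=v+O(1),\qquad \min y_n=-\frac{v^2}{2g}+O(v).
$$

*Moreover, $\max(|y_{n-1}|,|y_n|)\ge v/3$ for each such $n$.*

*Proof.* By (2.6), $|y_0|\le v/2+O(1)$. Formulas (3.1) then show that $y_1,y_2\ge v/2-O(1)$, so that $\varepsilon_1,\varepsilon_2=O(e^{-v/2})$. Hence

$$
y_3=g-t+O(e^{-v/2}),\qquad w=v+K(t)+O(e^{-v/2}). \tag{3.6}
$$

In particular, $|y_3|\le v/2+O(1)$, $w=v+O(1)$, and $y_4\le-v/2+O(1)$.

Let $i_*$ be the least $i\ge1$ with $y_{3+i}>-v/3$, allowing $i_*=\infty$ for the moment. For $i\le i_*$, the sums in (3.3) and (3.4) are at most $i^2e^{-v/3}$.

The function $Q$ is convex, and $Q(1)=Q(2w/g)=y_4$. Thus $y_{3+i}\le y_4$ for $1\le i\le2w/g$, which gives $i_*>2w/g$. On the other hand, at $i=\lceil2w/g\rceil+2$ we have $Q(i)\ge y_3+w\ge v/2-O(1)$, so $i_*$ cannot exceed this value. Consequently $i_*=2v/g+O(1)$. By (3.3), the increments at $i=i_*-1$ and $i=i_*$ are $v+O(1)$.

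We now locate the next outbreak. There is none at time $1$ or $2$, because $y_0+y_1\ge0$ and $y_1+y_2>0$. There is none at time $3$, because $y_4<y_2$. The sum $y_n+y_{n+1}$ is negative for $4\le n\le i_*+1$. At $n=i_*+3$ it is at least $v/3-O(1)$ by (2.5). The next outbreak therefore occurs at $M+3$ with $M=i_*-1$ or $M=i_*$, and Part 1 follows.

For Part 2, put $i=M$ in (3.3) and (3.4) and use (3.6).

For Part 3, one of $\phi(\pm y_0)$ is at most $\log2$, so $\max(y_1,y_2)=v+O(1)$. The remaining assertions are read off from (2.6), (3.1), (3.3) and (3.4), since the minimum of $Q$ is $-w^2/(2g)+O(v)$. *q.e.d.*

We next construct a cycle of prescribed length. In view of (3.5), define

$$
V_M(t,\tau)=\frac g2(M-1)-\frac{t+\tau}M-K(t), \tag{3.7}
$$

where $\tau$ is the offset at which we aim.

**Lemma 3.2.** *Fix $L>0$ and let $M$ be a sufficiently large integer. For $|t|,|\tau|\le L$, the solution with $y_0=g+t$ and $y_0-y_{-1}=V_M(t,\tau)$ has consecutive outbreaks at $0$ and $M+3$. The second has offset and speed*

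$$
t'=\tau+a_M(t,\tau),\qquad v'=\frac g2(M-1)+\frac{t+\tau}M+b_M(t,\tau), \tag{3.8}
$$

*where $a_M$ and $b_M$ have $C^1$ norms at most $e^{-gM/4}$ on $[-L,L]^2$.*

*Proof.* In this proof, constants may depend on $L$, and all errors are measured in the $C^1$ norm on $[-L,L]^2$.

By (3.1), both $y_1$ and $y_2$ equal $gM/2+O(1)$. By (2.1), $\varepsilon_1,\varepsilon_2=O(e^{-gM/2})$. Hence

$$
y_3=g-t+O(e^{-gM/2}),\qquad w=\frac g2(M-1)-\frac{t+\tau}M+O(e^{-gM/2}),
$$

and for $1\le i\le M$,

$$
Q(i)=g-t+\frac iM(t+\tau)-\frac g2\,i(M-i)+O(Me^{-gM/2}).
$$

For $1\le l\le M-1$, we therefore have $Q(l)\le-gM/2+O(1)$, and the derivatives of $Q(l)$ in $t$ and $\tau$ are $O(1)$. If $y_{3+l}-Q(l)$ has norm at most $1$, it follows from (2.1) that $\phi(y_{3+l})=O(e^{-gM/2})$.

Induction on $i$ in (3.4) now gives

$$
y_{3+i}=Q(i)+O(M^2e^{-gM/2})\qquad(1\le i\le M).
$$

Taking $i=M$ here and in (3.3) proves (3.8).

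Finally, $y_n+y_{n+1}$ is negative for $n=-1$ and for $3\le n\le M+2$. It is positive for $n=0,1,2$, and also for $n=M+3$ by (2.5). This identifies the outbreaks. *q.e.d.*

**Example.** By (3.5), lengthening a cycle by one generation requires a gain of about $g/2$ in speed, and $g/2$ lies in the interior of the range of $K$. For $\alpha=4$, the equations $K(t)=g/2,\ 0,\ -g/2$ have the solutions $e^t=2/7,\ 1,\ 7/2$. The corresponding parasitoid densities $P=\alpha e^t$ at the outbreak are $8/7$, $4$ and $14$.

## 4 On unbounded solutions

### 4.1 Itineraries and the main theorem

**Definition 4.1.** Suppose that the outbreak times of a solution form a doubly infinite sequence $\dots<n_{-1}<n_0=0<n_1<\cdots$. The *itinerary* of the solution is the sequence of cycle lengths $N_k=n_{k+1}-n_k$.

**Theorem 4.2.** *Fix any $\alpha>1$.*

**1.** *There is an integer $N_*$ such that every sequence of integers $(N_k)_{k\in\mathbb Z}$ satisfying*

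$$
N_k\ge N_*,\qquad |N_k-N_{k-1}|\le1 \tag{4.1}
$$

*is the itinerary of a positive solution of (1.1). On the $k$-th cycle,*

$$
\max H_n=\alpha^{N_k/2+O(1)},\qquad \max P_n=\alpha^{N_k/2+O(1)},\qquad \min P_n=\alpha^{-N_k^2/8+O(N_k)} .
$$

*The solution may be taken periodic if the sequence is periodic.*

**2.** *For every positive solution there is a constant $C$ such that, for all $n\ge1$,*

$$
H_n,\ H_n^{-1},\ P_n\ \le\ C\,\alpha^{\sqrt{n/2}},\qquad\qquad P_n\ \ge\ \alpha^{-n/4-C\sqrt n}.
$$

**3.** *There is a positive solution with*

$$
\limsup_{n\to\infty}\frac{H_n}{\alpha^{\sqrt{n/2}}}>0,\qquad \limsup_{n\to\infty}\frac{P_n}{\alpha^{\sqrt{n/2}}}>0,\qquad \liminf_{n\to\infty}P_n^{1/n}=\alpha^{-1/4}.
$$

*In particular, the boundedness conjecture fails.*

**Corollary 4.3.** *For every $\alpha>1$, the model has:*

- *a periodic solution of least period $N$ for each $N\ge N_*$;*
- *uncountably many unbounded solutions which eventually leave every compact subset of $(0,\infty)^2$;*
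- *uncountably many unbounded solutions which return infinitely often to a fixed compact subset.*

*Proof.* For the first assertion, take a constant itinerary. The solution constructed below then has period $N$ and one outbreak per period. For the second, take $N_k\to\infty$ and use the last assertion of Lemma 3.1. For the third, take an itinerary which is unbounded as $k\to+\infty$ and equals $N_*$ for infinitely many positive $k$. *q.e.d.*

The rest of this section proves the theorem.

### 4.2 Elements of the proof

#### 4.2.1 Gluing cycles

Let $(N_k)$ satisfy (4.1), and put $M_k=N_k-3$. Define $t_*>0$ by $K(t_*)=-3g/4$, and let $L=t_*+1$. The inverse $K^{-1}$ is a Lipschitz map from $[-3g/4,3g/4]$ onto $[-t_*,t_*]$.

Let $\mathcal X$ be the set of sequences $(t_k,\tau_k)_{k\in\mathbb Z}$ with $|t_k|\le t_*$ and $|\tau_k|\le L$. It is complete in the supremum metric.

For each $k$, Lemma 3.2 associates to $(t_k,\tau_k)$ a cycle of length $N_k$. These cycles join into a solution exactly when the final offset and speed of each are the initial offset and speed of the next. By (3.7) and (3.8), these conditions read

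$$
t_{k+1}=\tau_k+a_{M_k}(t_k,\tau_k),\qquad K(t_k)=R_k, \tag{4.2}
$$

where

$$
R_k=\frac g2(M_k-M_{k-1})-\frac{t_{k-1}+\tau_{k-1}}{M_{k-1}}-\frac{t_k+\tau_k}{M_k}-b_{M_{k-1}}(t_{k-1},\tau_{k-1}). \tag{4.3}
$$

The first term of $R_k$ is a constant of absolute value at most $g/2$. The other terms have size and Lipschitz constant $O(1/N_*)$ on $\mathcal X$, uniformly in $k$ and in the itinerary. For large $N_*$, the formulas

$$
\hat t_k=K^{-1}(R_k),\qquad \hat\tau_k=\hat t_{k+1}-a_{M_k}(t_k,\tau_k)
$$

therefore define a map of $\mathcal X$ into itself with Lipschitz constant $O(1/N_*)<1$. Its fixed points are exactly the solutions of (4.2), so (4.2) has a unique solution in $\mathcal X$.

This produces a solution of (1.1) with the given itinerary. By uniqueness, shifting the itinerary shifts the solution in time, so periodic itineraries give periodic solutions. The speed of the $k$-th outbreak is $gN_k/2+O(1)$, which exceeds $v_0$ if $N_*$ is large. Lemma 3.1 and (2.4) then give the stated extremes, and Part 1 is proved.

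For Part 3, take $N_k=N_*+|k|$. For $k\ge0$,

$$
2n_k=N_k^2-N_*^2-k .
$$

Thus $N_k=\sqrt{2n}+O(1)$ for all $n$ in the $k$-th cycle, and Part 3 follows from Part 1.

#### 4.2.2 The rate at which cycles can lengthen

In an arbitrary solution the offsets may be comparable to the speeds, and we cannot assume (4.1). We show that cycles nevertheless lengthen by at most one generation on average.

**Lemma 4.4.** *There is a $v_1\ge v_0$ with the following property. If consecutive cycles of lengths $M_0+3,\dots,M_m+3$ all begin with speed at least $v_1$, then*

$$
M_k-M_j\le k-j+2\qquad(0\le j\le k\le m). \tag{4.4}
$$

*Proof.* Let $t_k$ and $v_k$ be the offsets and speeds of the outbreaks, for $0\le k\le m+1$. Put $\Delta_k=M_k-M_{k-1}$ for $1\le k\le m$. Eliminating $v_k$ from (3.5) gives

$$
\frac g2\Delta_k=K(t_k)+\frac{t_{k-1}+t_k}{M_{k-1}}+\frac{t_k+t_{k+1}}{M_k}+O(e^{-v_k/4}). \tag{4.5}
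$$

Fix $T>0$ with $K(T)\le-9g/10$. Let $\chi_k=1$ if $t_k\ge T$, and let $\chi_k=0$ otherwise. We claim that

$$
\Delta_k\le1+\chi_{k-1}-2\chi_k+\chi_{k+1}. \tag{4.6}
$$

Write $\ell=\chi_{k-1}+\chi_{k+1}$, and let $o(1)$ refer to $v_1\to\infty$. By (2.6) and Lemma 3.1, each of the four quotients $t_j/M$ in (4.5) is at most $g\chi_j/4+o(1)$. Hence

$$
\Delta_k\le\frac2gK(t_k)+\chi_k+\frac\ell2+o(1).
$$

Recall that $\Delta_k$ is an integer. There are three cases.

*Case I: $\chi_k=1$.* Then $\Delta_k\le-4/5+\ell/2+o(1)$. For each of $\ell=0,1,2$ this implies $\Delta_k\le\ell-1$, which is (4.6).

*Case II: $\chi_k=0$ and $\ell\ge1$.* Then $\Delta_k\le2+\ell/2+o(1)$. This implies $\Delta_k\le1+\ell$, which is again (4.6).

*Case III: $\chi_k=0$ and $\ell=0$.* Then $\Delta_k\le2$, and we must exclude equality. If $\Delta_k=2$, equation (4.5) becomes

$$
g-K(t_k)=\frac{t_{k-1}+t_k}{M_{k-1}}+\frac{t_k+t_{k+1}}{M_k}+O(e^{-v_k/4}),
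$$

where all three offsets are less than $T$. The left side is positive.

If $t_k<-T-1$, the two fractions add up to at most $-1/M_{k-1}-1/M_k$. This outweighs the exponentially small error, so the right side is negative. If $t_k\ge-T-1$, the left side is at least the positive constant $g-K(-T-1)$, while the right side is at most $o(1)$. Both alternatives are impossible.

This proves (4.6). Summing it from $j+1$ to $k$ gives

$$
M_k-M_j\le k-j+(\chi_{k+1}-\chi_k)-(\chi_{j+1}-\chi_j),
$$

and (4.4) follows. *q.e.d.*

#### 4.2.3 The upper bound

Fix a solution. Constants may now depend on it.

Call an outbreak *fast* if its speed is at least $v_1$. A *run* is a maximal sequence of consecutive cycles which begin with fast outbreaks at nonnegative times. The rest of the time $n\ge0$ consists of *gaps*. A gap begins either at time $0$ or at the outbreak ending a run. In the latter case the speed is less than $v_1$, so (2.6) applies. In both cases, $(y_{n-1},y_n)$ lies in a fixed bounded set at the beginning of the gap.

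We claim that the solution is uniformly bounded on the gaps, including their endpoints. Put $W=v_1+2|c|+g$. By Lemma 2.2, the solution is uniformly bounded from the beginning of a gap through the next upcrossing.

If that upcrossing has step at most $W$, its two values are bounded by $|c|+W$, and we apply Lemma 2.2 again with this fixed bound. If its step exceeds $W$, Lemma 2.3 gives a fast outbreak at that time or the preceding one, so the gap has ended. The claim follows. In particular, all runs begin with uniformly bounded speed.

It remains to consider a time $n$ in the $k$-th cycle of a run, with the cycles numbered from $0$. Here $M_0=O(1)$, and we may assume $M_k\ge M_0+3$, since otherwise the cycle is uniformly bounded. By (4.4),

$$
k\ge M_k-M_0-2,\qquad M_{k-i}\ge M_k-i-2\quad(1\le i\le k).
$$

The run begins at a nonnegative time, so

$$
n\ \ge\ \sum_{j<k}M_j\ \ge\ \sum_{l=M_0}^{M_k-3}l\ \ge\ \frac{(M_k-3)^2-M_0^2}{2}.
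$$

Thus $M_k\le\sqrt{2n}+O(1)$, and the cycle begins with speed $v\le g\sqrt{n/2}+O(1)$. Lemma 3.1 now gives

$$
y_n,\ |y_n-y_{n-1}|\ \le\ g\sqrt{n/2}+O(1),\qquad y_n\ge-\frac{gn}4-O(\sqrt n).
$$

By (2.4), this is Part 2, and Theorem 4.2 is proved. *q.e.d.*

## 5 Conclusion

The solutions constructed here are consistent with the closed curves seen in computations. A cycle of length $N$ takes the parasitoid down to a density of about $\alpha^{-N^2/8}$, so long cycles lie far outside the range usually plotted. The result concerns the recurrence and is not a prediction about real populations.

Two questions remain. First, we have not determined the Lebesgue measure of the set of initial conditions with unbounded solutions. Second, the invariant curves around the equilibrium given by [8] cannot enclose any of our unbounded solutions. It would be interesting to know how far these curves extend, particularly as $\alpha\to1$.

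## Appendix A. Absence of analytic invariants

The standard proof of boundedness for a conservative recurrence, such as the Lyness equation, uses an invariant with compact level sets. Theorem 4.2 excludes such an invariant for (1.1). The following stronger statement for analytic functions is obtained by the argument of [11].

**Proposition A.1.** *Every real-analytic function on $(0,\infty)^2$ which is invariant under (1.1) is constant.*

*Proof.* Consider the itineraries with values in $\{N_*,N_*+1\}$ and with $N_0=N_*$. Let $\Lambda\subset\mathbb R^2$ be the set of points $(t_0,\tau_0)$ associated to them in Section 4.2.1. By (3.7), the pair $(t_0,\tau_0)$ is a global analytic coordinate system on the space of initial conditions. Distinct itineraries therefore give distinct points of $\Lambda$. Write the invariant as a function $I(t_0,\tau_0)$.

For two itineraries, let $\delta t_k$ and $\delta\tau_k$ be the differences of the corresponding solutions of (4.2), and put $d_k=\max(|\delta t_k|,|\delta\tau_k|)$. If $N_*$ is large and the itineraries agree at $k-1$, $k$ and $k+1$, then (4.2) gives

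$$
|\delta t_k|\le\tfrac14\max(d_{k-1},d_k),\qquad |\delta\tau_k|\le\tfrac12\max(d_k,d_{k+1}). \tag{A.1}
$$

In particular, $d_k\le\frac12\max(d_{k-1},d_k,d_{k+1})$. Agreement on $[-m,m]$ thus implies $d_0\le2L\cdot2^{-m}$.

Choose an itinerary which contains every finite word in the two symbols. Those of its shifts with $N_0=N_*$ give a dense subset of $\Lambda$ lying on a single solution. Hence $I$ is constant on $\Lambda$.

Now fix a point of $\Lambda$ and change its itinerary only at the index $m\ge2$. Applying (A.1) for all $k<0$ gives $\sup_{k<0}d_k\le d_0$. Applying it at $k=0$ then gives

$$
|\delta t_0|\le\tfrac14|\delta\tau_0|.
$$

If the itinerary is changed only at $-m$, the same argument gives $\sup_{k>0}d_k\le d_0$ and

$$
|\delta\tau_0|\le\tfrac12|\delta t_0|.
$$

Letting $m\to\infty$, we see that every point of $\Lambda$ is approached by other points of $\Lambda$ along two linearly independent directions. A $C^1$ function which is constant on $\Lambda$ therefore has zero gradient on $\Lambda$. By induction, all derivatives of $I$ of positive order vanish on $\Lambda$, and so $I$ is constant. *q.e.d.*

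## Appendix B. More general recurrences

The existence of unbounded solutions depends only on the behaviour of the nonlinearity at zero and infinity.

**Proposition B.1.** *Let $f:(0,\infty)\to(0,\infty)$ be a $C^1$ function. Suppose that, for some $\alpha>1$ and $\beta,\delta>0$,*

$$
f(x)=\alpha x^2\bigl(1+O(x^\delta)\bigr)\quad(x\to0),\qquad f(x)=\beta x\bigl(1+O(x^{-\delta})\bigr)\quad(x\to\infty).
$$

*Then, for sufficiently large $N_*$, every sequence satisfying (4.1) is the itinerary of a positive solution of $P_{n+1}P_{n-1}=f(P_n)$, with $\max P_n=\alpha^{N_k/2+O(1)}$ on the $k$-th cycle. In particular, there are unbounded solutions.*

*Proof.* Constants may now depend on $f$. Put $g=\log\alpha$, $h=\log\beta$ and $\psi(y)=\log f(e^y)$. The recurrence is $y_{n+1}+y_{n-1}=\psi(y_n)$, where

$$
\psi(y)=2y+g+O(e^{\delta y})\quad(y\to-\infty),\qquad \psi(y)=y+h+O(e^{-\delta y})\quad(y\to+\infty).
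$$

Measure offsets from $h$, and replace (3.2) by

$$
K(t)=\psi(h+t)-\psi(h-t)-3t .
$$

This function is continuous and odd, and it tends to $-g$ as $t\to+\infty$. Choose $t_*>0$ with $K(t_*)<-3g/4$, and put $L=t_*+1$.

For $|t|,|\tau|\le L$, start with $y_0=h+t$ and speed $v=V_M(t,\tau)$. With errors $O(e^{-\delta gM/2})$, the recurrence gives

$$
y_1=v+\psi(y_0)-y_0,\qquad y_2=y_1-t,\qquad y_3=h-t,\qquad y_3-y_4=v+K(t).
$$

Formulas (3.3) and (3.4) hold with $\phi(y)$ replaced by $2y+g-\psi(y)$, which is $O(e^{\delta y})$ as $y\to-\infty$. The induction in Lemma 3.2, carried out in the supremum norm, therefore gives a cycle of length $M+3$ satisfying (3.8), with continuous $a_M,b_M=O(M^2e^{-\delta gM/2})$. Its maximum is $gM/2+O(1)$.

It remains to solve (4.2). For large $N_*$, we have $|R_k|\le3g/4$ and $|a_{M_k}|\le1$ on $\mathcal X$. Let $\pi$ be the nearest-point projection of $\mathbb R$ onto $[-t_*,t_*]$, and define

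$$
\hat t_k=\pi\bigl(t_k+K(t_k)-R_k\bigr),\qquad \hat\tau_k=t_{k+1}-a_{M_k}(t_k,\tau_k).
$$

In the product topology, this is a continuous map of the compact convex set $\mathcal X$ into itself. It has a fixed point by the Schauder–Tychonoff theorem, which applies to any continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space.

The quantity $K(t_k)-R_k$ is negative when $t_k=t_*$ and positive when $t_k=-t_*$. At the fixed point, every $t_k$ is therefore interior, and so $K(t_k)=R_k$. Thus (4.2) holds. *q.e.d.*
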